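\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\aav}[1]{\langle\!\langle #1 \rangle\!\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\bf RELATIVISTIC BOUNDS ON MESON DECAY CONSTANTS}
\centerline{\bf FROM ISOSPIN MASS SPLITTINGS}
\bigskip

\begin{quote}
The spin-averaged decay constant $\bar f$ of a heavy meson of mass $\bar M$ is
bounded, in the relativistic quark model, by the electromagnetic interaction
energy $\alpha Q_1Q_2W$ of its constituents. In the heavy-quark limit
$\bar f^2\bar M\geq\frac32W^3$ for every light-quark mass and for a class of
potentials which includes smeared Coulomb-plus-linear ones. The constant is
optimal, and an extension to any finite heavy-quark mass is proved. With
heavy-quark scaling, measured isospin splittings give
$\bar f_D\geq(179\pm6\pm23)$ MeV and $\bar f_B\geq(109\pm4\pm14)$ MeV. These
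limits are compatible with the much more precise values from lattice QCD.
Gluonic radiative corrections are not included.
\end{quote}
\bigskip

A decay constant and an electromagnetic mass splitting both measure how
closely a light quark is held to a heavy one. Lattice QCD now gives
$f_D=(212.0\pm0.7)$ MeV and $f_B=(190.0\pm1.3)$ MeV [1], and the isospin
splittings of $D$, $D^*$, $B$, and $B^*$ have all been measured. The
quark-model relation between these two sets of numbers, however, has remained
nonrelativistic. In this Letter we prove a relation which holds to all orders
in the quark velocities and contains neither the light-quark mass nor any
parameter of the potential.

Amundson, Rosner, Kelly, Horwitz, and Stone [2] extracted the wave function at
the origin from the electromagnetic hyperfine energy and inserted it in the
formula [3]
\begin{equation}
f^2M=12\,|\Psi(0)|^2~~~, \label{nr}
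\end{equation}
finding $f_D=(262\pm29)$ MeV and $f_B=(160\pm17)$ MeV. They had to assume
nonrelativistic motion, a light-quark mass of 310 MeV, and one wave function
for $D$, $D^*$, and $B$. They singled out the corrections to the ratio of the
two observables as the main open question. Other studies of the splittings
[4,5] separate their strong and electromagnetic parts, while relativistic
calculations of decay constants [6,7] are made for one potential at a time.
The potential-independent theorems on $\Psi(0)$ closest to our result [8]
concern the Schr\"odinger equation.

Let $\delta m$ denote the mass of the $Q\bar d$ state minus that of the
$Q\bar u$ state. The present values [9], together with the CMS measurement of
the $B^*$ masses [10], are
\begin{align}
\delta m(D)&=(4.822\pm0.015)~{\rm MeV}~;&
\delta m(D^*)-\delta m(D)&=(-1.41\pm0.03)~{\rm MeV}~; \label{dD}\\
\delta m(B)&=(0.31\pm0.05)~{\rm MeV}~;&
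\delta m(B^*)-\delta m(B)&=(0.19\pm0.07)~{\rm MeV}~. \label{dB}
\end{align}
We average pseudoscalar ($P$) and vector ($V$) states with weights 1/4 and
3/4, denoting the averaged masses and splittings by $\bar M$ and
$\delta\bar m$. The distortion of the wave function by the strong hyperfine
force then drops out at order $1/m_Q$. The averaged decay constant and an
associated energy $X$ are defined by
\begin{equation}
\bar f\,\bar M^{1/2}\equiv\tfrac14\left(f_PM_P^{1/2}+3f_VM_V^{1/2}\right)~~~;
\qquad X^3\equiv\tfrac23\,\bar f^2\bar M~~~. \label{X}
\end{equation}

We describe the meson by the normalized ground state $\Psi$ of
\begin{equation}
H=E+E_Q+V(r)~~~;\qquad E=(p^2+m^2)^{1/2}~~~;\qquad E_Q=(p^2+m_Q^2)^{1/2}~~~,
\label{H}
\end{equation}
with any $m\geq0$ and $m_Q>0$. The potential is to be finite at the origin
[11], to grow without limit at large $r$, and to satisfy
\begin{equation}
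(-1)^{n-1}\,d^nV/d(r^2)^n\geq0\qquad(r>0;~n=1,2,\ldots)~~~. \label{class}
\end{equation}
This condition holds for $r^\beta$ with $0<\beta\leq2$, for $\ln(r^2+r_0^2)$,
and for the smeared Coulomb term
$-{\rm erf}(\gamma r)/r=-(2/\sqrt\pi)\int_0^\gamma ds\,e^{-s^2r^2}$. It also
holds for any positive combination of these, plus a constant. The spectrum of
$H$ is discrete, and $\Psi$ is nondegenerate and positive [12].

Currents are evaluated between positive-energy Dirac spinors. For the light
quark let
\begin{equation}
c=[(E+m)/2E]^{1/2}~~~;\qquad{\bf t}={\bf p}/(E+m)~~~,
\end{equation}
so that $c^2(1+t^2)=1$ and $\frac12\leq c^2\leq1$. A subscript $Q$ will mark
the same quantities for the heavy quark. If $\phi(p)$ is the Fourier transform
of $\Psi$, the relativistic form of (\ref{nr}) is [7]
\begin{equation}
f_{P,V}M_{P,V}^{1/2}=\sqrt{12}\int\!\frac{d^3p}{(2\pi)^3}\,
\phi\,c\,c_Q\,(1+\lambda_{P,V}\,t\,t_Q)~~~, \label{f}
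\end{equation}
with $\lambda_P=-1$ and $\lambda_V=1/3$. The terms in $\lambda$ cancel in
(\ref{X}).

The electromagnetic energy of constituents with charges $Q_1$ and $Q_2$ comes
from instantaneous one-photon exchange in Coulomb gauge. Let primes refer to
the final momentum ${\bf p}'$, put ${\bf k}={\bf p}-{\bf p}'$, and let
${\bf P}$ be the component of ${\bf p}$ (or ${\bf p}'$) perpendicular to
${\bf k}$. The spin-averaged charge and transverse current of a quark are $K$
and $j{\bf P}$, where
\begin{equation}
K=cc'(1+{\bf t}\cdot{\bf t}')~~~;\qquad
j=cc'\left(\frac1{E+m}+\frac1{E'+m}\right)~~~.
\end{equation}
Since the two constituents have opposite momenta, the spin-averaged energy is
$\alpha Q_1Q_2W$, with
\begin{equation}
W=\int\!\frac{d^3p\,d^3p'}{(2\pi)^6}\,\phi(p)\phi(p')\,\frac{4\pi}{k^2}
\left(KK_Q+j\,j_QP^2\right)~~~. \label{W}
\end{equation}
For slow quarks $W$ reduces to $\av{1/r}$.

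Our main result is that, {\it for all quark masses and all potentials just
described,}
\begin{equation}
W\leq X+\frac{X^2}{m_Q}+\frac23\,\frac{X^3}{m_Q^2}~~~. \label{main}
\end{equation}
{\it In the limit $m_Q\to\infty$ this becomes}
\begin{equation}
\bar f^2\bar M\geq\tfrac32\,W^3~~~, \label{static}
\end{equation}
{\it and the constant $3/2$ cannot be increased.} There is nothing to prove
unless $X$ is finite. The argument has five steps.

(a) The wave function is a positive superposition of Gaussians. Call $h(u)$
completely monotone if $(-1)^nh^{(n)}(u)\geq0$ for $u>0$ and all $n\geq0$. We
need three standard facts [13]. Such functions are exactly the Laplace
transforms of positive measures. Their finite pointwise limits are completely
monotone. Finally, $e^{-sh}$ is completely monotone for $s>0$ whenever $h'$ is.

The last fact applies to $V$ as a function of $r^2$, by (\ref{class}), and to
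$T\equiv E+E_Q$ as a function of $p^2$. Thus $e^{-sV}$ and $e^{-sT}$ are
positive superpositions of operators $e^{-\eta r^2}$ and $e^{-\eta p^2}$,
respectively. Each of these takes a Gaussian centered at the origin into a
positive multiple of another. It follows that $(e^{-sT/n}e^{-sV/n})^n$ takes a
Gaussian into a completely monotone function of $r^2$.

As $n\to\infty$ this operator converges strongly to $e^{-sH}$ [12]. As
$s\to\infty$ the resulting function, once normalized, converges in norm to
$\Psi$. A norm-convergent sequence of convex functions of $r^2$ converges at
every $r>0$, so both limits preserve complete monotonicity. Hence [14]
\begin{equation}
\Psi(r)=\int_{a>0}d\nu(a)\,e^{-ar^2/2}~~~;\qquad d\nu\geq0~~~. \label{mix}
\end{equation}

(b) Both $X^3$ and $W$ are now averages over pairs of Gaussians. Let
$\av{\ldots}_a$ denote the average over a Gaussian distribution of ${\bf p}$
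with variance $a$ in each component. By (\ref{mix}), $\phi/(2\pi)^3$ is the
integral of these distributions with weight $d\nu(a)$. Define
\begin{equation}
d\mu=\left(\frac{2\pi}{a+b}\right)^{3/2}d\nu(a)\,d\nu(b)~~~;\qquad
R=\left[\frac{2(a+b)}{\pi}\right]^{1/2}~~~.
\end{equation}
The normalization of $\Psi$ says that $\int d\mu=1$. Since
$R^3d\mu=8\,d\nu(a)d\nu(b)$, Eqs.~(\ref{X}) and (\ref{f}) give
\begin{equation}
X^3=\int d\mu\,R^3\,\av{c\,c_Q}_a\av{c\,c_Q}_b~~~. \label{X3}
\end{equation}

In (\ref{W}), take ${\bf p}$ from the Gaussian $a$ and ${\bf p}'$ from the
Gaussian $b$. Then ${\bf k}$ and $(b{\bf p}+a{\bf p}')/(a+b)$ are independent
Gaussian vectors, with variances $a+b$ and $\sigma^2\equiv ab/(a+b)$. The mean
of $4\pi/k^2$ is $4\pi/(a+b)$. By rotational invariance we may put ${\bf k}$
along the $z$ axis. The factor $1/k^2$ cancels the $k^2$ in the volume element
and leaves a one-dimensional Gaussian in $k_z$. Changing back to $p_z$ and
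$p_z'$, we find
\begin{equation}
W=\int d\mu\,R\,\aav{KK_Q+j\,j_QP^2}~~~. \label{Wav}
\end{equation}
In the double brackets ${\bf p}=({\bf P},p_z)$ and ${\bf p}'=({\bf P},p_z')$.
Here $p_z$, $p_z'$, and each component of ${\bf P}$ are independent Gaussian
variables with variances $a$, $b$, and $\sigma^2$. With $\rho\equiv b/(a+b)$ we
have $\sigma^2=\rho a=(1-\rho)b$.

(c) The spinor factor in the charge suppresses $W$ at least as strongly as
the one in (\ref{f}) suppresses $X$. Precisely, we claim that
\begin{equation}
\aav{K}^3\leq\av{c}_a\av{c}_b~~~. \label{key}
\end{equation}
The four-component vector $q=(c,c{\bf t})$ has unit Euclidean length, and
$K=q\cdot q'$. The term $q_zq_z'$ is odd in $p_z$ and averages to zero. The
remainder is at most $(1-q_z^2)^{1/2}(1-q_z'^2)^{1/2}$. Now
$q_z^2=p_z^2\,\omega(p^2)$, where $\omega(p^2)\equiv1/[2E(E+m)]$, so the
Schwarz inequality gives
\begin{equation}
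\aav{K}^2\leq[1-A(a,\rho)]\,[1-A(b,1-\rho)]~~~;\qquad
A(a,\rho)\equiv\av{a\xi_z^2\,\omega(a\xi_z^2+a\rho\,\xi_\perp^2)}~~~.
\label{CS}
\end{equation}
Here $\boldsymbol\xi$ is a Gaussian three-vector of unit variance. The
function $\omega(u)$ is convex, being a product of positive, decreasing,
convex functions of $u=p^2$. With $y=m/E$,
\begin{equation}
u\,\omega(u)=\tfrac12(1-y)~~~;\qquad
-u^2\omega'(u)=\tfrac14(2-3y+y^3)~~~, \label{om}
\end{equation}
and both expressions are nonnegative and nondecreasing in $u$.

We first show that $\rho$ may be replaced by 1/2 in (\ref{CS}). Because $A$ is
convex in $\rho$, $\ln(1-A)$ is concave and lies below its tangent:
\begin{equation}
\ln[1-A(a,\rho)]\leq\ln[1-A(a,\tfrac12)]+(\rho-\tfrac12)S(a)~~~;\qquad
S(a)\equiv\left.\frac{-\partial A/\partial\rho}{1-A}\right|_{\rho=1/2}.
\label{tan}
\end{equation}
Put $\zeta=\xi_z^2+\xi_\perp^2/2$ and $u=a\zeta$. At $\rho=1/2$, $A$ is the
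mean of $(\xi_z^2/\zeta)\,u\omega$ and $-\partial A/\partial\rho$ is the mean
of $(\xi_z^2\xi_\perp^2/\zeta^2)(-u^2\omega')$. By (\ref{om}), $S(a)$ is
therefore nondecreasing. When (\ref{tan}) is applied to both factors in
(\ref{CS}), the linear terms add up to $(b-a)[S(a)-S(b)]/[2(a+b)]\leq0$, as
required.

It remains to prove that $1-A(a,\frac12)\leq\av{c}_a^{2/3}$. In polar
coordinates, now with $u=a\xi^2$ and $z=\xi_z/\xi$,
\begin{equation}
A(a,\tfrac12)=\left\langle u\int_0^1dz\,z^2\,
\omega\!\left(u\,\frac{1+z^2}2\right)\right\rangle
\geq\left\langle\frac u3\,\omega\!\left(\frac{4u}5\right)\right\rangle
=\frac5{24}\,\av{1-w}~~~, \label{jen}
\end{equation}
where $w\equiv m/(m^2+4u/5)^{1/2}$. We have used Jensen's inequality with the
weight $3z^2dz$, for which the mean of $z^2$ is 3/5. The variable $u$ is
distributed as $p^2$ is in $\av{\ldots}_a$, and at $p^2=u$ one has
$c^2=\frac12+w(5-w^2)^{-1/2}$. Consider, for $0\leq w\leq1$,
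\begin{equation}
\Delta(w)\equiv\frac12+\frac{w}{(5-w^2)^{1/2}}
-\left(\frac{19+5w}{24}\right)^3~~~.
\end{equation}
One finds $\Delta(0)=53/13824$, $\Delta(1)=\Delta'(1)=0$, and
\begin{equation}
\Delta'''(w)=\frac{75+60w^2}{(5-w^2)^{7/2}}-6\left(\frac5{24}\right)^3
>0.26-0.06>0~~~.
\end{equation}
Thus $\Delta'$ is convex and vanishes at $w=1$, so it can change sign only
from positive to negative. The minimum of $\Delta$ lies at an end point, and
$\Delta\geq0$. This says that $(19+5w)/24\leq c^{2/3}$. By (\ref{jen}),
$1-A(a,\frac12)\leq\av{c^{2/3}}_a\leq\av{c}_a^{2/3}$, which proves
(\ref{key}).

(d) The transverse photon contributes at order $1/m_Q$. From
$c^2/(E+m)=1/(2E)$ we obtain
\begin{equation}
2j-\frac1E-\frac1{E'}=(c'-c)\left(\frac1{cE}-\frac1{c'E'}\right)\leq0~~~,
\end{equation}
because $c$ does not increase with $E$, while $cE$ does. Hence
$j_Q\leq1/m_Q$ and $j\leq\frac12(1/p+1/p')$. The two averages needed are
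$\aav{P^2/p}=\sigma\tau(\rho)$ and $\aav{P^2/p'}=\sigma\tau(1-\rho)$, where
\begin{equation}
\tau(\rho)\equiv\left\langle\xi_\perp^2
\left[\rho/(\rho\,\xi_\perp^2+\xi_z^2)\right]^{1/2}\right\rangle
\end{equation}
is concave in $\rho$. Their mean is thus at most $\sigma\tau(\frac12)$. Polar
coordinates give $\tau(\frac12)=(8/\pi)^{1/2}I$, with
\begin{equation}
I=\int_0^1dz\,\frac{1-z^2}{(1+z^2)^{1/2}}
=\frac32\ln(1+\sqrt2)-\frac1{\sqrt2}\simeq0.615<2^{-2/3}~~~.
\end{equation}
Moreover $\sigma\leq\frac12(a+b)^{1/2}=(\pi/8)^{1/2}R$, so that
$\aav{j\,j_QP^2}\leq IR/m_Q$. Now define
\begin{equation}
Y\equiv R\,(\av{c}_a\av{c}_b)^{1/3}\geq2^{-1/3}R~~~. \label{Y}
\end{equation}
Since $K\geq0$ and $K_Q\leq1$, Eqs.~(\ref{Wav}) and (\ref{key}) imply
\begin{equation}
W\leq\int d\mu\,(Y+Y^2/m_Q)~~~. \label{WY}
\end{equation}

(e) The heavy quark's factor $c_Q$ in (\ref{X3}) matters only at order
$1/m_Q^2$. Both $c$ and $c_Q$ are nonincreasing in $p$, so Chebyshev's
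inequality gives $\av{c\,c_Q}_a\geq\av{c}_a\av{c_Q}_a$. Also
$c_Q^2=\frac12(1+m_Q/E_Q)$ is a sum of logarithmically convex functions of
$p^2$, and so is logarithmically convex. By Jensen's inequality,
\begin{equation}
\av{c_Q}_a\av{c_Q}_b\geq c_Q^2(p_*)=\frac1{1+t_*^2}~~~;\qquad
p_*^2\equiv\frac32(a+b)=\frac{3\pi}4R^2~~~,
\end{equation}
where $t_*\equiv t_Q(p_*)$. If $Z\equiv Y(1+t_*^2)^{-1/3}$, Eq.~(\ref{X3})
then gives $\int d\mu\,Z^3\leq X^3$. With $\epsilon\equiv Z/m_Q$, and using
(\ref{Y}),
\begin{equation}
\frac{t_*}{1-t_*^2}=\frac{p_*}{2m_Q}
\leq\frac{2^{1/3}(3\pi)^{1/2}}4\,\frac Y{m_Q}
\leq\frac Y{m_Q}=\epsilon\,(1+t_*^2)^{1/3}~~~.
\end{equation}
It follows that
$t_*\leq\epsilon(1-t_*^2)^{2/3}\leq\epsilon(1-t_*^2)^{1/2}$, whence both
$t_*^2\leq\epsilon^2$ and $t_*^2\leq\epsilon/2$. Therefore
\begin{equation}
Y+\frac{Y^2}{m_Q}\leq Z\left[1+\frac{t_*^2}3
+\epsilon\left(1+\frac{2t_*^2}3\right)\right]
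\leq Z\left(1+\epsilon+\frac23\epsilon^2\right)~~~.
\end{equation}
We insert this in (\ref{WY}). H\"older's inequality gives
$\int d\mu\,Z^n\leq X^n$ for $n=1,2,3$, and (\ref{main}) is proved.

To see that (\ref{static}) is optimal, take $m>0$ and $V=\kappa r^2$. In
momentum space the eigenvalue problem is a Schr\"odinger equation with
potential $E-m$. As $\kappa\to0$, its ground state, as a function of
$p/(m\kappa)^{1/4}$, tends to a Gaussian with a uniform exponential bound on
the tail. The spinor factors tend to 1, and $W/X\to1$.

For a Gaussian the bound is nearly saturated by fast quarks as well. With
$m_Q=\infty$, the first relativistic correction multiplies $X$ and $W$ by the
same factor, $1-a/(4m^2)$. At $m=0$, where $f^2M$ is only half the value
(\ref{nr}), one still has $W/X=0.964$ [15]. Large corrections to the two
observables thus almost cancel in their ratio.

We turn to the data. The splittings have the form
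$\delta\bar m=x+\alpha Q_QW$, where $x$ contains the effects of $m_d-m_u$ and
of the light quark's electromagnetic self-energy. Equations (\ref{dD}) and
(\ref{dB}) give $\delta\bar m(D)-\delta\bar m(B)=(3.31\pm0.08)$ MeV. The
difference $x_D-x_B$ is of order $1/m_Q$. Its quark-mass part,
$(0.30\pm0.02)$ MeV, has been obtained from the strange mesons [5]. Its
self-energy part is not known separately, but the whole self-energy
contribution to $x$ is only about $-0.7$ MeV [5]. We take
$x_D-x_B=(0.3\pm0.3)$ MeV, the error being an estimate. Then
\begin{equation}
\bar W\equiv\tfrac23W_D+\tfrac13W_B=(412\pm11\pm41)~{\rm MeV}~~~,
\label{Wexp}
\end{equation}
where the first error is experimental and the second comes from $x_D-x_B$.
Equation (\ref{main}) requires
\begin{equation}
\frac23\left(X_D+\frac{X_D^2}{m_c}+\frac{2X_D^3}{3m_c^2}\right)
+\frac13\left(X_B+\frac{X_B^2}{m_b}+\frac{2X_B^3}{3m_b^2}\right)
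\geq\bar W~~~. \label{joint}
\end{equation}
This assumes no relation between the $D$ and $B$ wave functions. Even the
potentials in the two systems may differ.

With the masses $m_c=1662$ MeV and $m_b=5$ GeV used in Ref.~[2], the larger of
$X_D$ and $X_B$ must be at least $(348\pm8\pm30)$ MeV. For $\bar M_D=1973$ MeV
and $\bar M_B=5313$ MeV, at least one of the limits
\begin{equation}
\bar f_D\geq(179\pm6\pm23)~{\rm MeV}~~~;\qquad
\bar f_B\geq(109\pm4\pm14)~{\rm MeV} \label{lim}
\end{equation}
must then hold. The second holds if $X_B\geq X_D$, and both hold under the
heavy-quark scaling law $X_D=X_B$. Lowering the masses to $m_c=1.3$ GeV and
$m_b=4.2$ GeV weakens (\ref{lim}) by 6\%. Dropping the $1/m_Q$ terms from
(\ref{joint}) would raise the limits to 231 and 141 MeV.

The lattice values of $f_D$ and $f_B$, together with
$f_{D^*}/f_D=1.078\pm0.036$ and $f_{B^*}/f_B=0.958\pm0.022$ [16], give
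$X_D=(405\pm7)$ MeV and $X_B=(493\pm6)$ MeV. The left-hand side of
(\ref{joint}) is then 528 MeV. The inequality is satisfied, but would fail at
the central value of (\ref{Wexp}) if all four decay constants were smaller by
more than 27\%.

The same method shows what becomes of the hyperfine relation of Ref.~[2]. The
direct magnetic interaction contributes $\alpha Q_QW_{\rm hfs}$ to
$\delta m(P)-\delta m(V)$, where to leading order in $1/m_Q$
\begin{equation}
W_{\rm hfs}=\frac4{3m_Q}\int\!\frac{d^3p\,d^3p'}{(2\pi)^6}\,\phi(p)\phi(p')\,
\frac{4\pi}{k^2}\,cc'\,{\bf k}\cdot({\bf t}-{\bf t}')~~~.
\end{equation}
The matrix $\partial t_i/\partial p_j$ has eigenvalues $1/(E+m)$ and
$m/[E(E+m)]$, so ${\bf k}\cdot({\bf t}-{\bf t}')\leq k^2/(2m)$. Alternatively,
discarding odd terms and using $c|t_z|\leq1/\sqrt2$, we have
$\aav{cc'\,{\bf k}\cdot({\bf t}-{\bf t}')}\leq
\aav{|p_z|+|p_z'|}/\sqrt2\leq R$. At this order
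$\int d\mu\,R^2\leq2^{2/3}X^2$ by (\ref{Y}). Hence
\begin{equation}
W_{\rm hfs}\leq\frac{\pi X^3}{3\,m\,m_Q}~~~;\qquad
W_{\rm hfs}\leq\frac{2^{8/3}X^2}{3\,m_Q}~~~. \label{hfs}
\end{equation}
The first of these, read as an equality, is the relation used in Ref.~[2].
Relativistic motion of the light quark can therefore only increase the decay
constant implied by a given magnetic energy. The second holds for every $m$.
With the lattice $X_D$ and $m_c=1662$ MeV it limits the direct term to 1.02
MeV of the observed 1.41 MeV. The measured quantity also contains the
difference of the $D$ and $D^*$ Coulomb energies, which is of the same order
in $1/m_Q$ [5]. This is our reason for basing (\ref{lim}) on spin averages.

An upper limit on $\bar f$ can be added if the quarks are treated
nonrelativistically. In place of our earlier conditions on $V$, suppose that
$V''\leq0$, that $(rV)''\geq0$, and that $rV$ is finite at the origin, as for
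an unsmeared Coulomb-plus-linear potential. We use a Wronskian comparison of
the kind found in Refs.~[8,17]. The reduced radial function obeys
$\chi''=U\chi$, with $U$ proportional to $V$ minus the eigenvalue. Let
$\chi_0$ and $U_0$ refer to the normalized ground state of a linear potential,
whose slope is chosen to give the same $\Psi(0)$.

The Wronskian $\chi'\chi_0-\chi\chi_0'$ vanishes at $0$ and $\infty$, and its
derivative is $(U-U_0)\chi\chi_0$. Since $U-U_0$ is concave, its signs occur
in the order $-,+,-$, with some possibly absent. The Wronskian is thus first
nonpositive and then nonnegative, so $\chi/\chi_0$ starts at 1, falls, and
then rises. The norms being equal, $\chi^2-\chi_0^2$ either vanishes or changes
sign once, from negative to positive. Therefore $\av{1/r}\leq\av{1/r}_0$. If
$\chi_0$ is instead a Coulomb ground state, $r(U-U_0)$ is convex and every
sign is reversed. The two comparisons give [18]
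\begin{equation}
1.03\,\av{1/r}\leq X\leq1.37\,\av{1/r}~~~, \label{two}
\end{equation}
where the unrounded constants are attained by the linear and Coulomb
potentials. The central value of (\ref{Wexp}) then places $(2X_D+X_B)/3$
between 425 and 563 MeV; the lattice value is 434 MeV. The central values of
Ref.~[2] correspond to $X=449$ MeV and $\av{1/r}=493$ MeV. No potential in
either of our classes can produce that pair, although the conflict is within
the errors quoted there.

To summarize, isospin splittings set a lower limit on heavy-meson decay
constants in the relativistic quark model. The inequality (\ref{main}) requires
no expansion in velocities, no value of the light-quark mass, and no common
wave function for $D$ and $B$. It holds for an entire class of confining
potentials, and its heavy-quark limit has the best possible constant.

The relativistic result is one-sided, and it does not improve on the precision
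of lattice QCD. It is a theorem about the model defined by (\ref{H}),
(\ref{f}), and (\ref{W}), and not about QCD itself. That model omits hard-gluon
corrections to the currents, momentum dependence of the potential, spin effects
of order $1/m_Q^2$ in the strong interaction, and negative-energy components.
The last lower the $D^{(*)}$ and $B^{(*)}$ decay constants by 7 -- 15\% in the
calculation of Ref.~[7]. None of these effects is included in the errors of
(\ref{lim}). A lattice calculation of the part of each meson mass proportional
to $Q_1Q_2$ would remove the uncertainty in $x_D-x_B$ and test (\ref{main})
for charm and bottom separately.

\newpage
\centerline{\bf REFERENCES}
\medskip

\begin{enumerate}

\item[{[1]}] Flavour Lattice Averaging Group, Y. Aoki {\it et al.},
arXiv:2411.04268.

\item[{[2]}] J. F. Amundson, J. L. Rosner, M. A. Kelly, N. Horwitz, and S. L.
Stone, Phys. Rev. D {\bf 47}, 3059 (1993). Numbers are quoted from the preprint
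version, EFI 92-31, July 1992.

\item[{[3]}] R. Van Royen and V. F. Weisskopf, Nuovo Cim. {\bf 50A}, 617
(1967).

\item[{[4]}] J. L. Goity and W.-S. Hou, Phys. Lett. B {\bf 282}, 243 (1992);
J. L. Rosner and M. B. Wise, Phys. Rev. D {\bf 47}, 343 (1993); J. L. Goity,
Phys. Lett. B {\bf 303}, 337 (1993); M. A. Luty and R. Sundrum,
hep-ph/9502259; M. Karliner and J. L. Rosner, Phys. Rev. D {\bf 100}, 073006
(2019).

\item[{[5]}] J. L. Goity and C. P. Jayalath, Phys. Lett. B {\bf 650}, 22
(2007). The spin-averaged difference of $D$ and $B$ splittings which we use is
also considered there.

\item[{[6]}] S. Godfrey and N. Isgur, Phys. Rev. D {\bf 32}, 189 (1985);
V. Mor\'enas {\it et al.}, hep-ph/9710298.

\item[{[7]}] D. Ebert, R. N. Faustov, and V. O. Galkin, Phys. Lett. B
{\bf 635}, 93 (2006). Our Eq.~(\ref{f}) is their positive-energy term,
Eq.~(17) of hep-ph/0602110.

\item[{[8]}] C. Quigg and J. L. Rosner, Phys. Rep. {\bf 56}, 167 (1979);
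H. Grosse and A. Martin, {\it Particle Physics and the Schr\"odinger Equation}
(Cambridge University Press, 1997); A. Martin, arXiv:0705.2353.

\item[{[9]}] Particle Data Group, S. Navas {\it et al.}, Phys. Rev. D
{\bf 110}, 030001 (2024).

\item[{[10]}] CMS Collaboration, arXiv:2508.05820.

\item[{[11]}] With relativistic kinetic energy an unsmeared Coulomb term makes
$\Psi$ singular at the origin, so that (\ref{f}) diverges. See S. Veseli and
I. Dunietz, hep-ph/9607293, and the second paper of Ref.~[6].

\item[{[12]}] M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics} (Academic, New York), Vol.~I (revised edition, 1980) and Vol.~IV
(1978). The Trotter-Kato product formula holds for the form sum of two
self-adjoint operators bounded below. The spectrum is discrete because both
$T(p)$ and $V(r)$ grow without limit, and the Perron-Frobenius argument applies
because $e^{-sT}$ has a strictly positive kernel. See also R. Carmona, W. C.
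Masters, and B. Simon, J. Funct. Anal. {\bf 91}, 117 (1990).

\item[{[13]}] R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\it Bernstein
Functions}, 2nd ed. (de Gruyter, Berlin, 2012), Chaps.~1 and 3.

\item[{[14]}] Writing $e^{-sT}$ as a mixture of Gaussians is Bochner's method
of subordination [13]. Gaussian mixtures have been used for the polaron by
C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf 73}, 350
(2020), and for a nonlinear Schr\"odinger system by R. Chen and J. Wang,
arXiv:2612.05010.

\item[{[15]}] Here $X=2^{-1/3}R$ and $K=(1+\cos\theta)/2$, with $\theta$ the
angle between ${\bf p}$ and ${\bf p}'$. Put $\sin\psi=2pp'/(p^2+p'^2)$ and
$L=\tanh^{-1}(\sin\psi)$. Integration over angles gives
$\aav{\cos\theta}=\int_0^{\pi/2}(L-1)\,d\psi\big/
\int_0^{\pi/2}L\sin\psi\,d\psi=2(2G-1)/\pi$, where $G\simeq0.916$ is Catalan's
constant.

\item[{[16]}] V. Lubicz, A. Melis, and S. Simula, Phys. Rev. D {\bf 96},
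034524 (2017).

\item[{[17]}] X.-K. Wang, H. Jia, S. Wu, and Z.-B. Chen, arXiv:2610.39136, and
references therein.

\item[{[18]}] For the linear potential
$\av{1/r}=C\,(4\pi|\Psi(0)|^2)^{1/3}$, where
$C=\int_0^\infty(ds/s)\,[{\rm Ai}(s+a_1)/{\rm Ai}'(a_1)]^2\simeq0.835$ and
$a_1$ is the first zero of the Airy function. For the Coulomb potential
$\av{1/r}=(\pi|\Psi(0)|^2)^{1/3}$. The Coulomb side of (\ref{two}) belongs to
the family of positive-Laplacian inequalities reviewed in Ref.~[8], and we
claim no priority for it.

\end{enumerate}
\end{document}
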